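\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\M}{\mathcal{M}^+}
\newcommand{\bPi}{\bar\Pi}
\newcommand{\y}{\mathbf{y}}

\title{\bf Evidence in Large Gaussian Graphical Models:\\ Closed Forms and a Phase Transition for the\\ G-Wishart Normalizing Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a G-Wishart prior, the evidence of a Gaussian graphical model is a ratio of two normalizing constants. The prior constant is the hard one, because its shape parameter $\delta$ is small and Laplace's method does not apply. We determine its logarithm, with an error that vanishes per edge, for two broad families of large non-decomposable graphs. For Erd\H{o}s--R\'enyi graphs of any density with growing mean degree, which includes almost every graph under the uniform prior, it is a one-dimensional integral of an explicit algebraic function's logarithm. For deterministic graphs with large degrees and few common neighbors, it is given by a fixed-point equation with one unknown per node. The second formula has a phase transition where the spectral radius of the graph crosses $\delta$. For dense random graphs we also find the limit of the ratio of constants for a single edge, and it differs from the approximation used in structure learning. Combined with a non-asymptotic bound for Laplace's method, these results give the evidence in closed form when the sample size is large relative to the degree.
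\end{abstract}

\section{Introduction}

Bayesian comparison of Gaussian graphical models rests on the marginal likelihood, or \emph{evidence}, of each candidate graph. Let the rows of the $n\times p$ matrix $\y$ be independent $\mathcal N(0,\Omega^{-1})$. Let $G$ be a graph on $\{1,\dots,p\}$ with edge set $E$, and let $\M(G)$ be the cone of positive definite matrices that vanish at the non-edges. The conjugate G-Wishart prior \citep{Rov} has normalizing constant
\[
I_G(\delta,D)=\int_{\M(G)}|\Omega|^{(\delta-2)/2}\exp\{-\tr(D\Omega)/2\}\,d\Omega .
\]
We write $I_G(\delta)$ when $D=I$, the usual prior choice. Any diagonal $D$ reduces to this case by rescaling the variables. With $S=\y^T\y$, the log evidence is
\begin{equation}\label{eq:evid}
\log f(\y\mid G)=-\frac{np}{2}\log(2\pi)+\log I_G(\delta+n,I+S)-\log I_G(\delta).
\end{equation}
The posterior constant has the large shape $\delta+n$, so its integrand is concentrated. The prior constant has shape $\delta$, by default equal to $3$, and there the constraint of positive definiteness acts on all entries at once. This article computes the prior constant on large graphs. Throughout, $p\ge2$ and $\delta\ge3$.

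\subsection{Computing G-Wishart Constants: Limitations of Existing Approaches}

Decomposable graphs have a product formula \citep{DL}. For general graphs, \citet{ULR} give nested infinite series, and \citet{WMK1} give Fourier integrals that are tractable for graphs close to decomposable ones. Monte Carlo methods include that of \citet{AKM} and the telescoping estimator of \citet{Bha}, which costs $O(p^5)$ per draw and was run up to $p=125$. They return a number for one graph and do not show how it depends on the graph. Laplace and saddle-point approximations \citep{LD,WMK2} require a large shape. \citet{GT} describe the general case as still lacking a viable method.

The closest work is that of \citet{MML}. For a non-edge $e$ whose endpoints have $k_e$ common neighbors, they propose
\begin{equation}\label{eq:mml}
\frac{I_{G+e}(\delta)}{I_G(\delta)}\approx 2\sqrt\pi\,\frac{\Gamma\{(\delta+k_e+1)/2\}}{\Gamma\{(\delta+k_e)/2\}},
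\end{equation}
which is implemented in the package \texttt{BDgraph}. Their error analysis requires disjoint paths between the endpoints, or a further technical assumption. They also report that Monte Carlo could not check \eqref{eq:mml} beyond $30$ nodes. To our knowledge, no asymptotic formula was available for $\log I_G(\delta)$ on a typical large graph whose degrees exceed $\delta$.

\subsection{An Overview of the Column-wise Approach}

Given the other entries, one column of $\Omega$ is a normal vector together with a gamma variable. \citet{Wang} used this for sampling, and \citet{Bha} used it to evaluate densities one column at a time. We use it to do the integral analytically, in the manner of the cavity method \citep{MPV}.

The column of a node defines a subspace, and the effect of an edge depends on the overlap of the subspaces of its endpoints. In a random graph, a node's neighborhood is nearly independent of the rest of the matrix. The overlap then satisfies a scalar equation, which can be solved. Two tools in this step have precedents. Controlling dependence through mutual information follows \citet{RZ}. Replacing an average projection by a resolvent is in the spirit of \citet{Der} and \citet{Niu}. We prove the versions that we need.

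\subsection{Organization of the Article and Summary of Our Contributions}

\begin{enumerate}[label=(\roman*)]
\item \emph{Every graph.} Section~\ref{sec:geo} shows that the ratio in \eqref{eq:mml} is governed by an effective number of common neighbors, up to a bounded error.
\item \emph{Random graphs of any density.} Section~\ref{sec:er} evaluates this number for Erd\H{o}s--R\'enyi graphs and obtains $\log I_G(\delta)$ with a power saving in the error per edge.
\item \emph{Sparse graphs with unequal degrees.} Section~\ref{sec:sparse} gives a formula for deterministic graphs and locates its phase transition.
\item \emph{Applications.} Section~\ref{sec:app} derives the evidence and quantifies the error of \eqref{eq:mml}.
\end{enumerate}
All proofs are in the Supplementary Material.

\section{A Geometric Form of the Telescoping Step}\label{sec:geo}

Let $\E_G$ denote expectation under the G-Wishart law with parameters $(\delta,I)$. Node $j$ has neighborhood $N_j$ and degree $d_j$.

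\begin{notation}
Put $\Sigma=\Omega^{-1}$ and $u_l=\Sigma^{1/2}e_l$, where $e_l$ is the $l$th coordinate vector. For a set of nodes $N$, let $\Sigma_N$ be the principal submatrix and $\Pi_N$ the orthogonal projection onto $\operatorname{span}\{u_l:l\in N\}$. For $s>0$, define
\[
V_j(N)=\|(I-\Pi_{N\setminus j})u_j\|^{-2},\qquad R(s)=(\Omega+sI)^{-1},\qquad B_s=sR(s).
\]
Once a node $j$ is singled out, a prime marks the same objects built from the matrix $\Omega'$ obtained by deleting row and column $j$. With $\omega_j$ the off-diagonal part of column $j$, put $z_j=(\Sigma')^{1/2}\omega_j$ and $\gamma_j=\omega_{jj}-\|z_j\|^2=1/\Sigma_{jj}$.
\end{notation}

The first two parts of the next lemma restate the column decomposition of \citet{Wang} and \citet{Bha}.

\begin{lemma}\label{lem:peel}
Let $\Omega$ be G-Wishart with parameters $(\delta,I)$.
\begin{enumerate}[label=(\roman*)]
\item The variable $\gamma_j\sim\chi^2_\delta$ is independent of $(\Omega',z_j)$, and $z_j\mid\Omega'\sim\mathcal N(0,\Pi'_{N_j})$. In particular, $\omega_{jj}\sim\chi^2_{\delta+d_j}$.
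\item The law of $\Omega'$ is the G-Wishart law on $G-j$ reweighted by $|\Sigma'_{N_j}|^{-1/2}$, and
\[
I_G(\delta)=2^{\delta/2}\Gamma(\delta/2)(2\pi)^{d_j/2}\,I_{G-j}(\delta)\,\E_{G-j}|\Sigma'_{N_j}|^{-1/2}.
\]
\item $V_j(N)=\gamma_j+z_j^T\Pi'_{N\setminus j}z_j$ and $1/R_{jj}(s)=s+\gamma_j+z_j^TB'_sz_j$.
\end{enumerate}
\end{lemma}

We normalize the constant by that of the empty graph, and square the ratio for one edge:
\[
L_G(\delta)=\log I_G(\delta)-p\log\{2^{\delta/2}\Gamma(\delta/2)\},\qquad
\rho_e(G)=\frac1{2\pi}\Big\{\frac{I_{G+e}(\delta)}{I_G(\delta)}\Big\}^2 .
\]
Thus adding the edge $e$ increases $L_G$ by $\frac12\log(2\pi\rho_e)$.

\begin{proposition}\label{prop:edge}
For every graph $G$ and every non-edge $e=\{i,j\}$,
\begin{equation}\label{eq:crude}
\delta+k_e-1\le\rho_e(G)\le\delta+d_i,
\qquad
\big|\rho_e(G)-\delta-\E_G\tr(\Pi_{N_i}\Pi_{N_j})\big|\le15 .
\end{equation}
Moreover, the Kullback--Leibler divergence of the law of $\Omega'$ under $G+e$ from its law under $G$ is at most $10/\rho_e(G)$.
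\end{proposition}

Each common neighbor contributes one to $\tr(\Pi_{N_i}\Pi_{N_j})$, and \eqref{eq:mml} retains only these contributions. The remaining ones are not small when the degrees exceed $\delta$.

\section{Random Graphs of Any Density}\label{sec:er}

Let $G\sim G(p,q)$ contain each edge independently with probability $q\in(0,1)$, and put $d=pq$. This is the standard prior over graphs, and $q=1/2$ is the uniform prior. Define
\begin{equation}\label{eq:v}
v(\delta,p,q)=\max_{0\le b\le1}\ \frac{(1-q)(\delta+db^2)(1-b^2)}{(1-b\sqrt q)^2}.
\end{equation}

\subsection{Computing the Ratio for One Edge}

\begin{theorem}\label{thm:ratio}
There are absolute constants $c,C>0$ such that, if $\delta+qd\ge d^{1-c}$, then for any fixed pair of nodes $e$,
\[
\E\left|\frac{\rho_e(G-e)}{v(\delta,p,q)}-1\right|\le C(\delta+d)^{-c}.
\]
\end{theorem}

The condition allows $\delta=3$ whenever $q\ge d^{-c}$. It allows every density once $\delta\ge d^{1-c}$.

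\subsection{Computing the Normalizing Constant}

For the constant itself, no relation between the parameters is needed.

\begin{theorem}\label{thm:er}
There are absolute constants $c,C>0$ such that, for all $\delta\ge3$ and $d\ge1$,
\[
\E\left|L_G(\delta)-\frac{|E|}{2}\,\varphi\right|\le C\,p\,d^{1-c},
\qquad
\varphi=\frac1q\int_0^q\log\{2\pi v(\delta,p,r)\}\,dr .
\]
\end{theorem}

Since $|E|$ is close to $pd/2$, the error per edge is $O(d^{-c})$. It vanishes as $d\to\infty$, however slowly $d$ grows with $p$.

\subsection{Two Explicit Cases}

First let $q$ be fixed and $\delta=o(p)$. Let $a\in(0,1)$ solve $(1-a)^2(1+a)=q$, and put $w(q)=(1+a-a^2)/(1+a)^2$. Then $v/d\to w(q)$ and
\begin{equation}\label{eq:dense}
\varphi=\log\{2\pi d\,w(q)\}-1-\frac1q\Big\{\log(1+a-a^2)+\frac{(1-a)(1-3a)}2\Big\}+o(1).
\end{equation}
As $q\to1$, the right side tends to $\log(2\pi p)-3/2$, which agrees with the Wishart formula. At $q=1/2$ we have $a=0.4030\ldots$. Hence, for fixed $\delta$ and almost every graph on $p$ nodes,
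\[
\log I_G(\delta)=\frac{p^2}{8}\{\log(\pi p)-1.768\ldots+o(1)\}.
\]

Next let $q\to0$. Up to a factor $1+O(\sqrt q)$, the maximum in \eqref{eq:v} equals $\delta$ if $d\le\delta$, and $(\delta+d)^2/(4d)$ if $d\ge\delta$. So there is a phase transition at $d=\delta$. The next section shows that it does not depend on the graph being random.

\section{Sparse Graphs with Unequal Degrees}\label{sec:sparse}

For $x\in[0,\infty)^p$, define
\[
\Psi(x)=\frac12\sum_{i=1}^p\Big\{\delta\log\Big(1+\frac{x_i}\delta\Big)-x_i\Big\}
+\frac12\sum_{\{i,j\}\in E}\log\Big\{2\pi\Big(\delta+\frac{x_ix_j}{\delta+x_i+x_j}\Big)\Big\}.
\]

\begin{theorem}\label{thm:sparse}
Let $G$ run through graphs with $p\to\infty$ nodes and maximum degree $\Delta$. Suppose that $\Delta/(\log p)^3\to\infty$ and that the largest number of common neighbors of two nodes is $o(\Delta)$. Then, uniformly in $\delta\ge3$,
\[
L_G(\delta)=\max_{x\ge0}\Psi(x)+o(p\Delta).
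\]
The maximizer is unique. It vanishes on each connected component whose adjacency matrix has spectral radius at most $\delta$. On every other component it is the unique positive solution of
\begin{equation}\label{eq:fp}
x_i=\sum_{j\in N_i}\frac{x_j}{\delta+x_i+x_j}.
\end{equation}
\end{theorem}

The error is $o(|E|)$ whenever the mean degree is of order $\Delta$. Below the threshold, each edge contributes $\frac12\log(2\pi\delta)$, as it does to leading order in a tree with large $\delta$. Above it, the edge $\{i,j\}$ acts as if it had $x_ix_j/(\delta+x_i+x_j)$ common neighbors, even if the graph has no triangles. For a $d$-regular graph, $x_i=\max\{0,(d-\delta)/2\}$. This recovers the sparse limit of \eqref{eq:v}, by a different proof.

\section{Applications}\label{sec:app}

\subsection{The Evidence in Closed Form}

Put $\beta=(\delta+n-2)/2$ and $m=p+|E|$. Let $\hat\Omega$ be the posterior mode and $\kappa$ its condition number. Let $H$ be the matrix of the quadratic form $X\mapsto\tr(\hat\Omega^{-1}X\hat\Omega^{-1}X)$ in the $m$ free entries of $X$. The Laplace approximation to the posterior constant is
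\[
\hat I=|\hat\Omega|^\beta e^{-\beta p}(2\pi/\beta)^{m/2}|H|^{-1/2}.
\]
\citet{LM} justify it for $m=o(n^{1/3})$. An error that is small per edge needs much less.

\begin{proposition}\label{prop:lap}
There are absolute constants $c,C>0$ such that the following holds for every graph, with maximum degree $\Delta$, and every data set. If $\epsilon=\beta^{-1/2}\min\{\sqrt p,\ \kappa\sqrt{\Delta+\log p}\}\le c$, then
\[
|\log I_G(\delta+n,I+S)-\log\hat I|\le C\epsilon m+\log2 .
\]
\end{proposition}

Substituting in \eqref{eq:evid} gives the evidence.

\begin{corollary}
Suppose that $G\sim G(p,q)$ with $d\to\infty$, and put $\hat L=|E|\varphi/2$. Alternatively, suppose that $G$ is as in Theorem~\ref{thm:sparse} with mean degree of order $\Delta$, and put $\hat L=\max\Psi$. If $\epsilon\to0$, then
\[
\log f(\y\mid G)=-\frac{np}2\log(2\pi)+\log\hat I-p\log\{2^{\delta/2}\Gamma(\delta/2)\}-\hat L+o(|E|).
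\]
In the first case the error is $o(|E|)$ in probability over $G$.
\end{corollary}

No model is assumed for the data, which may depend on $G$. If $n/p\to\infty$, the formula holds for all data sets at once. If the posterior mode is well conditioned, it suffices that $n/(\Delta+\log p)\to\infty$, so $n$ may be far smaller than $p$.

\subsection{Accuracy of the Common-Neighbor Approximation}

Fix $\delta$ and $q$, and let $p\to\infty$. Then $k_e/(qd)\to1$. By Theorem~\ref{thm:ratio}, the true ratio exceeds \eqref{eq:mml} by a factor that converges in probability to $\{w(q)/q\}^{1/2}$. This factor is $1.12$ at $q=0.5$, $1.95$ at $q=0.1$ and $5.36$ at $q=0.01$. Using \eqref{eq:mml} therefore inflates the Bayes factor in favor of a typical edge by this amount. The replacement $\{2\pi v(\delta,p,q)\}^{1/2}$ is asymptotically exact.

\section{Concluding Remarks}

We have evaluated the G-Wishart prior constant, to vanishing error per edge, for almost every graph of each density with growing mean degree, and for a large class of deterministic sparse graphs. The results have three limits. First, they do not give $\log I_G(\delta)$ to within $O(1)$, and the ratio for a single edge is identified only in the range of Theorem~\ref{thm:ratio}. Second, they are asymptotic in the degree, and the constants have not been optimized. The exact limit at bounded degree remains open. Third, the evidence formula requires a sample size that is large relative to the degree. When the two are comparable, the posterior constant needs an analysis of its own.

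\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

We write $\alpha=(\delta-2)/2\ge1/2$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$.

\section{Proofs of Lemma~\ref{lem:peel} and Proposition~\ref{prop:edge}}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
The change of variable $\omega_{jj}\mapsto\gamma_j$ has unit Jacobian. We have $|\Omega|=|\Omega'|\gamma_j$ and $\tr\Omega=\tr\Omega'+\gamma_j+\omega_j^T\Sigma'\omega_j$. The domain becomes $\Omega'\in\M(G-j)$ and $\gamma_j>0$, with the entries of $\omega_j$ on $N_j$ unrestricted. Given $\Omega'$, these entries are therefore $\mathcal N\{0,(\Sigma'_{N_j})^{-1}\}$. This gives (i) and (ii).

Let $M$ be the complement of $N\cup\{j\}$. Then $V_j(N)=\omega_{jj}-\omega_j^T\Omega_M^{-1}\omega_j$, where the inverse is padded with zeros, and block inversion gives $\Omega_M^{-1}=(\Sigma')^{1/2}(I-\Pi'_{N\setminus j})(\Sigma')^{1/2}$. Similarly, $1/R_{jj}=s+\omega_{jj}-\omega_j^TR'\omega_j$ and $R'=(\Sigma')^{1/2}(I-B_s')(\Sigma')^{1/2}$. This gives (iii).
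\end{proof}

\begin{lemma}[Deleting a node]\label{lem:del}
There is an isometric embedding of $\mathbb R^{p-1}$ in $\mathbb R^p$ under which $\|\Pi'_{N\setminus j}-\Pi_N\|_*\le2$ and $\|B'_s-B_s\|_*\le2$ for all $N$ and $s$. Hence the trace of a product of two such matrices, or of their averages, changes by at most $4$ when node $j$ is deleted.
\end{lemma}

\begin{proof}
Let $Q=I-\Pi_{\{j\}}$. The vectors $Qu_l$, $l\ne j$, have Gram matrix $\Sigma'$, so we may identify them with the $u_l'$. Then $\Pi'_{N\setminus j}=\Pi_{N\cup\{j\}}-\Pi_{\{j\}}$, which gives the first bound. Also $\Sigma=\sum_lu_lu_l^T$ is replaced by $Q\Sigma Q$, a change of rank at most two. Since $B_s=I-(I+s\Sigma)^{-1}$, the difference $B_s'-B_s$ has rank at most two and norm at most one.
\end{proof}

\begin{lemma}[Variance bound]\label{lem:bl}
Let $\Omega$ have density proportional to $|\Omega|^\alpha e^{-\tr\Omega/2}|\Sigma_N|^{-1/2}$ on $\M(G)$, where $N$ may be empty. If $f$ is smooth and square integrable, and $|df(\Omega)[X]|\le\ell(\Omega)\|\Sigma^{1/2}X\Sigma^{1/2}\|_F$ for all $X$, then $\Var f\le\E\ell^2/\alpha$.
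\end{lemma}

\begin{proof}
The Schur complement $\Sigma_N^{-1}$ is matrix concave in $\Omega$, so $\log|\Sigma_N|$ is convex. Hence the negative log density $U$ has Hessian at least $\alpha\|\Sigma^{1/2}X\Sigma^{1/2}\|_F^2$. Apply the inequality $\Var f\le\E\langle(\nabla^2U)^{-1}\nabla f,\nabla f\rangle$ of \citet{BL}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Let $V=V_i(N_j\cup\{j\})$. Delete node $j$. By the identification in Lemma~\ref{lem:del}, $V=V_i'(N_j)$, so $|\Sigma'_{N_j\cup\{i\}}|=|\Sigma'_{N_j}|/V$. Lemma~\ref{lem:peel}(ii) now gives
\[
\rho_e=(\E_G\sqrt V)^2 .
\]
It also shows that the law of $\Omega'$ under $G+e$ has density $\sqrt V/\E_G\sqrt V$ with respect to its law under $G$.

Now delete node $i$ instead, and let primes refer to that deletion. Then $V=\gamma_i+z_i^T\Pi'_{N_j\cup\{j\}}z_i$. This lies stochastically between $\chi^2_{\delta+k_e}$ and $\chi^2_{\delta+d_i}$. Log-convexity of $\Gamma$ gives $(\E\chi_r)^2\ge r-1$, and the first part of \eqref{eq:crude} follows.

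Put $P_1=\Pi'_{N_i}$, $P_2=\Pi'_{N_j\cup\{j\}}$ and $k=\tr(P_1P_2)$. Given $\Omega'$, the variable $V$ has mean $\delta+k$ and variance at most $2(\delta+k)$. We have $k=\tr(C_1\Sigma'C_2\Sigma')$, where $C_1$ and $C_2$ are the zero-padded inverses of the two principal submatrices of $\Sigma'$. Differentiating, with $Y=(\Sigma')^{1/2}X(\Sigma')^{1/2}$,
\[
dk[X]=-\tr\big[Y\{P_1P_2(I-P_1)+P_2P_1(I-P_2)\}\big].
\]
Since $\|P_1P_2\|_F^2=k$, Lemma~\ref{lem:bl} applies with $\ell=2\sqrt k$ and gives $\Var k\le8\E_Gk$. Thus $\Var V\le10\E_GV$, and
\[
0\le\E_GV-\rho_e=\Var\sqrt V\le\E_G\big(\sqrt V-\sqrt{\E_GV}\big)^2\le\Var V/\E_GV\le10 .
\]
By Lemma~\ref{lem:del}, $|k-\tr(\Pi_{N_i}\Pi_{N_j})|\le5$. This proves the second part of \eqref{eq:crude}. Finally, a divergence is at most the logarithm of the second moment of the density, which here is $\log(\E_GV/\rho_e)\le10/\rho_e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ratio}}

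Let $F(b)$ be the function maximized in \eqref{eq:v}. It can be written as
\[
F(b)=(\delta+db^2)\Big\{1-\Big(\frac{b-\sqrt q}{1-b\sqrt q}\Big)^2\Big\}.
\]
Thus $F(b)\le\delta+db^2$ and $F(\sqrt q)=\delta+qd$. The value of $b$ at which the inner fraction equals $2^{-1/2}$ has $b^2\ge1/2$. Hence
\begin{equation}\label{eq:vb}
\max\{\delta+qd,\ (\delta+d)/4\}\le v\le\delta+d .
\end{equation}
Put
\[
\Lambda=\frac{\delta+d}{d}\cdot\frac{\delta+d}{\delta+qd}\cdot\frac1{1-q},
\]
and write $A\lesssim B$ if $A\le C\Lambda^CB$ for an absolute constant $C$. Then $\delta\lesssim d$, $d\lesssim\delta+qd$ and $1\lesssim1-q$. We shall prove
\begin{equation}\label{eq:goal}
\E|\rho_e(G-e)-v|\lesssim d^{3/4}.
\end{equation}

This implies the theorem. Indeed, put $\nu=\delta+d$. By \eqref{eq:crude}, \eqref{eq:vb} and binomial variances,
\begin{equation}\label{eq:triv}
\E|\rho_e(G-e)-v|\le(1-q)d+C(1+\sqrt d).
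\end{equation}
This suffices if $(1-q)d\le\nu^{1-c}$. Otherwise the hypothesis gives $\Lambda\le2\nu^{2c}$, and \eqref{eq:goal} suffices when $c$ is small.

By \eqref{eq:triv} and $d\ge3/\Lambda$, we may assume that $d\ge20\Lambda$ in proving \eqref{eq:goal}. Draw $G$, then $\Omega$ given $G$. Independently, draw a set $N$ that contains each node with probability $q$, and let $\E_N$ average over $N$ only. Define the following functions of $\Omega$:
\[
\bPi=\E_N\Pi_N,\qquad K=\tr\bPi^2,\qquad W=\delta+K,\qquad h(s)=\tr(\bPi B_s).
\]
Since $\tr\bPi=d$ and $0\preceq\bPi\preceq I$, we have $qd\le K\le d$ and $0\le h\le d$.

\subsection*{Step 1: A neighborhood carries little information}

Fix $j$, and let $\mathcal Y=(G-j,\Omega')$. Let $\xi_l$ indicate $l\in N_j$. The $\xi_l$ are independent of one another and of $G-j$. By the chain rule, the mutual information $\mathcal I$ between $N_j$ and $\mathcal Y$ is at most the sum over $l$ of the conditional informations between $\xi_l$ and $\Omega'$, given all other edges.

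The information carried by $\xi_l$ is at most the mean divergence from any reference law. Take as reference the law of $\Omega'$ when $\xi_l=0$. Proposition~\ref{prop:edge} then bounds each term by $10q\,\E(\delta+k_e-1)^{-1}$, where $k_e\sim\mathrm{Bin}(p-2,q^2)$. The last expectation is at most $\min\{2/\delta,2/(qd)\}$. Therefore
\[
\mathcal I\le40d/(\delta+qd)\lesssim1 .
\]

\subsection*{Step 2: Decoupling}

Let $A_1,\dots,A_r$ be functions of $(\mathcal Y,N)$ with $0\preceq A_a\preceq I$. We claim that
\begin{equation}\label{eq:dec}
\E\max_a|z_j^TA_az_j-\tr(\bPi'A_a)|\lesssim\sqrt d\,\log(2r).
\end{equation}
By conditional Jensen, the same bound then holds with $\tr(\Pi'_{N_j}A_a)$ in place of $z_j^TA_az_j$.

Consider the law under which $N_j$ is independent of $(\mathcal Y,N)$, with the same marginals and with $z_j\sim\mathcal N(0,\Pi'_{N_j})$ conditionally. The divergence of the true law from this one is $\mathcal I$. Condition on $(\mathcal Y,N)$ under the new law. For $|\lambda|\le1/4$,
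\[
\E(e^{\lambda z_j^TAz_j}\mid N_j)\le\exp\{(\lambda+2\lambda^2)\tr(\Pi'_{N_j}A)\}.
\]
Changing one $\xi_l$ changes $\tr(\Pi'_{N_j}A)$ by at most one. Its martingale increments thus have the form $(\xi_l-q)a_l$, with $a_l$ predictable and $|a_l|\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
\E\exp\{\mu\tr(\Pi'_{N_j}A)\}\le\exp\{\mu\tr(\bPi'A)+\mu^2d\},\qquad|\mu|\le1 .
\]
Together these give $\E\exp[\lambda\{z_j^TAz_j-\tr(\bPi'A)\}]\le e^{5\lambda^2d}$. The entropy inequality $\E_PX\le\mathrm{KL}(P\|Q)+\log\E_Qe^X$ now bounds the left side of \eqref{eq:dec} by $\{\mathcal I+\log(2r)+5\lambda^2d\}/\lambda$. Take $\lambda=1/(4\sqrt d)$.

We draw three consequences, using Lemmas~\ref{lem:peel}(iii) and~\ref{lem:del} in each.

(a) Take $A=\Pi'_{N\setminus j}$. By the Efron--Stein inequality, $\tr(\bPi'\Pi'_{N\setminus j})$ has variance at most $d$ over $N$. Also $\Var\gamma_j=2\delta$. Hence
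\begin{equation}\label{eq:a}
\E|V_j(N)-W|\lesssim\sqrt d .
\end{equation}

(b) Delete $j$ and take $A=\Pi'_{N_i\setminus j}$. Then delete $i$ and take $A=\bPi'$. This gives $\E|\tr(\Pi_{N_i}\Pi_{N_j})-K|\lesssim\sqrt d$. The law of $G-e$ is that of $G$ conditioned on $e\notin E$, an event of probability $1-q$. So \eqref{eq:crude} gives
\begin{equation}\label{eq:b}
\E|\rho_e(G-e)-v|\lesssim\sqrt d+\E|W-v| .
\end{equation}

(c) The family $B'_s$ increases from $0$ to $I$. Given $\Omega'$, choose at most $d+2$ points of $[0,\infty]$, including both ends, between which $\tr(\bPi'B'_s)$ increases by at most one. Apply \eqref{eq:dec} at these points and use monotonicity between them. We obtain
\begin{equation}\label{eq:c}
\theta_j:=\sup_{s>0}|1/R_{jj}(s)-s-\delta-h(s)|\le|\gamma_j-\delta|+\theta_j^0,\qquad\E\theta_j^0\lesssim\sqrt d\log d,
\end{equation}
where $\theta_j^0$ is independent of $\gamma_j$.

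\subsection*{Step 3: The mean projection is a resolvent}

Fix $\Omega$. Write $V_l=V_l(N)$ and $r_l=(I-\Pi_{N\setminus l})u_l$, so that $\|r_l\|^2=1/V_l$. Neither depends on whether $l\in N$. The vectors $V_lr_l$, $l\in N$, form the basis dual to $\{u_l:l\in N\}$. Hence
\[
\Pi_N=\sum_{l\in N}V_lr_lu_l^T,\qquad(I-\Pi_N)\Sigma=\sum_{l\notin N}r_lu_l^T .
\]
Put $s_0=qW/(1-q)$. Averaging over $N$ gives
\[
\bPi-s_0(I-\bPi)\Sigma=q\sum_l\E_N(V_l-W)r_lu_l^T .
\]
Multiplying on the right by $(I+s_0\Sigma)^{-1}$ turns the left side into $\bPi-B_{s_0}$. Define
\[
\varepsilon^2=\frac1p\sum_l\E_N\frac{(V_l-W)^2}{V_lW},\qquad T_0=\tr B_{s_0}.
\]
Since $\sum_l\|(I+s_0\Sigma)^{-1}u_l\|^2\le T_0/s_0$, Cauchy--Schwarz gives
\[
\|\bPi-B_{s_0}\|_*\le q(pW\varepsilon^2)^{1/2}(T_0/s_0)^{1/2}\le\varepsilon\sqrt{dT_0}.
\]
Taking traces yields $|T_0-d|\le\varepsilon\sqrt{dT_0}$, so $\sqrt{T_0}\le(1+\varepsilon)\sqrt d$. Therefore
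\begin{equation}\label{eq:res}
\|\bPi-B_{s_0}\|_*\le2\varepsilon d\qquad\text{if }\varepsilon\le1 .
\end{equation}

To bound $\varepsilon$, put $x=(\delta+qd)/10$. Since $x\le W\le\delta+d$,
\[
\frac{(V_l-W)^2}{V_lW}\le\frac{|V_l-W|}{x}+\frac{\delta+d}{V_l}\mathbf 1\{V_l<x\}.
\]
Given $G$ and $N$, the variable $V_l$ dominates $\chi^2_{\delta+k}$, where $k=|N\cap N_l|\sim\mathrm{Bin}(p-1,q^2)$. So $\E e^{-V_l}\le\E3^{-(\delta+k)/2}\le e^{-2x}$, and $\Pb(V_l<x)\le e^{-x}$. Also $\E V_l^{-5/4}\le C$, because $\delta\ge3$. H\"older's inequality and \eqref{eq:a} now give $\E\varepsilon^2\lesssim d^{-1/2}$.

\subsection*{Step 4: A scalar equation}

Put $s_*=q(\delta+qd)\le s_0$ and
\[
\zeta=\frac1p\sum_j\theta_j\Big(\frac1d+\frac1{s_*+\gamma_j}\Big).
\]
If $\delta\ge qd$, then $\delta\ge d/(2\Lambda)\ge10$. Otherwise $s_*\ge d/(2\Lambda^2)$. In both cases $\E(s_*+\gamma_j)^{-2}\lesssim d^{-2}$, so \eqref{eq:c} gives $\E\zeta\lesssim d^{-1/2}\log d$.

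For the rest of this step and the next, fix $\Omega$ with $\varepsilon\le1/4$ and $\zeta\le1/2$. For $s\ge s_0$, define
\[
t=\tr(B_s)/p,\qquad b=\sqrt{h(s)/d},\qquad Y=s(1-t)/t .
\]
Both $t$ and $b$ are continuous in $s$ and tend to one as $s\to\infty$. Since $1/R_{jj}\ge s+\gamma_j$, we have $|R_{jj}(s+\delta+h)-1|\le\theta_j/(s+\gamma_j)$. The mean of the $R_{jj}$ is $1/(s+Y)$. Averaging over $j$ gives
\[
\Big|\frac{s+\delta+h}{s+Y}-1\Big|\le\frac1p\sum_j\frac{\theta_j}{s+\gamma_j}\le\zeta\le\frac12 .
\]
Hence $s+Y\le2(s+\delta+d)$, and
\begin{equation}\label{eq:Y}
|Y-\delta-db^2|\le\frac2p\sum_j\theta_j\,\frac{s+\delta+d}{s+\gamma_j}\le2(\delta+d)\zeta .
\end{equation}

Take traces in the resolvent identity $(s-s_0)B_{s_0}B_s=sB_{s_0}-s_0B_s$, and use \eqref{eq:res}. This gives
\[
|(s-s_0)db^2-sd+s_0pt|\le4\varepsilon sd .
\]
Divide by $sd$, substitute $s_0/s=qW(1-t)/\{(1-q)Yt\}$, and multiply by $(1-q)Y$:
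\[
|W(1-t)(1-qb^2/t)-(1-q)Y(1-b^2)|\le4\varepsilon Y .
\]
Now use \eqref{eq:Y}, the identity
\[
(1-t)(1-qb^2/t)=(1-b\sqrt q)^2-(t-b\sqrt q)^2/t,
\]
and the bound $1-b\sqrt q\ge(1-q)/2$. We obtain, for all $s\ge s_0$ at once,
\begin{equation}\label{eq:key}
\left|W-F(b)-\frac{W\,(t-b\sqrt q)^2}{t\,(1-b\sqrt q)^2}\right|\le\eta,\qquad\text{where }\eta\lesssim(\varepsilon+\zeta)d .
\end{equation}

\subsection*{Step 5: Solving the equation}

Let $b_0$ and $t_0$ be the values at $s=s_0$. By \eqref{eq:res}, $|db_0^2-K|\le2\varepsilon d$ and $|t_0-q|\le2\varepsilon q$. Let $b_*$ maximize $F$. Since $F(1)=0$, we have $b_*<1$.

\emph{Lower bound.} If $b_*\ge b_0$, then $b=b_*$ for some $s\ge s_0$, and \eqref{eq:key} gives $W\ge v-\eta$. If $b_*<b_0$, then $W\ge\delta+db_*^2-2\varepsilon d\ge v-2\varepsilon d$.

\emph{Upper bound.} As $s\to\infty$, $t-b\sqrt q$ tends to $1-\sqrt q>0$. If $t_0\le b_0\sqrt q$, then $t=b\sqrt q$ for some $s\ge s_0$, and \eqref{eq:key} gives $W\le F(b)+\eta\le v+\eta$. Otherwise $b_0^2<q(1+2\varepsilon)^2$, so $W\le\delta+qd+7\varepsilon d\le v+7\varepsilon d$.

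Thus $|W-v|\lesssim(\varepsilon+\zeta)d$. This also holds when $\varepsilon>1/4$ or $\zeta>1/2$, because $|W-v|\le d$ always. Taking expectations gives $\E|W-v|\lesssim d^{3/4}$. With \eqref{eq:b}, this proves \eqref{eq:goal}. \qed

\section{Proofs of Theorem~\ref{thm:er} and Equation~\eqref{eq:dense}}

We first control the dependence on $\delta$. We have $\partial_\delta\log I_G=\frac12\E_G\log|\Omega|$, and Hadamard's inequality gives $\prod_j\gamma_j\le|\Omega|\le\prod_j\omega_{jj}$. Also $\log r-2/r\le\E\log\chi^2_r\le\log r$. With $\bar d$ the mean degree, Lemma~\ref{lem:peel}(i) and concavity give $0\le\partial_\delta L_G\le\frac p2\{\log(1+\bar d/\delta)+1\}$. Hence, for every graph and $\delta_1\ge\delta$,
\begin{equation}\label{eq:cont}
0\le L_G(\delta_1)-L_G(\delta)\le\frac{p\delta_1}2\{\log(1+\bar d/\delta_1)+2\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
Let $c$ be the constant of Theorem~\ref{thm:ratio}, and let $\E_r$ average over $G(p,r)$. Differentiating in $r$ gives
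\[
\E_qL_G(\delta)=\frac12\binom p2\int_0^q\E_r\log\{2\pi\rho_e(G-e)\}\,dr .
\]
Suppose first that $\delta\ge d^{1-c}$. Theorem~\ref{thm:ratio} then applies at every $r\le q$. By \eqref{eq:crude} and \eqref{eq:vb}, $\rho_e/v\ge1/(2+2d)$, so $|\log(\rho_e/v)|\le C\log(2+d)\,|\rho_e/v-1|$. Therefore
\begin{equation}\label{eq:mean}
\big|\E\{L_G-|E|\varphi/2\}\big|\le Cpd\,\delta^{-c}\log(2+d).
\end{equation}

If $\delta<d^{1-c}$, put $\delta_1=d^{1-c}$. Replacing $\delta$ by $\delta_1$ changes $\E L_G$ by at most $Cp\delta_1\log(2+d)$, by \eqref{eq:cont}. It increases $v$ by at most $\delta_1$. By \eqref{eq:vb}, it therefore changes $\varphi$ by at most
\[
\frac1q\int_0^q\frac{4\delta_1}{3+pr}\,dr\le\frac{4\delta_1\log(1+d)}d .
\]
Apply \eqref{eq:mean} at $\delta_1$. In both cases the mean of $L_G-|E|\varphi/2$ is $O(pd^{1-c'})$ for an absolute $c'>0$.

Adding the edge $e=\{i,j\}$ changes $L_G-|E|\varphi/2$ by $\frac12\{\log(2\pi\rho_e)-\varphi\}$. By \eqref{eq:crude} and \eqref{eq:vb}, this is at most $C\log(2+d+d_i)$ in absolute value. The Efron--Stein inequality bounds the variance by $Cpd\log^2(2+d)$. Since $d\le p$, the standard deviation is at most $Cp\log(2+d)$, which completes the proof.
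\end{proof}

\begin{proof}[Proof of \eqref{eq:dense}]
With $\delta$ set to zero, $F'(b)=0$ reads $1-2b^2+\sqrt q\,b^3=0$. Its only root in $(0,1)$ is $b=(1+a)^{-1/2}$, and there $F=d\,w(q)$. Dominated convergence gives
\[
\varphi=\log(2\pi d)-1+\frac1q\int_0^q\log w(r)\,dr+o(1).
\]
In terms of the parameter $a$, we have $r=1-a(1+a-a^2)$ and $d\log w=-(1+3a)\,da/\{(1+a)(1+a-a^2)\}$. Thus $r\,d\log w=d\log w+a(1+3a)\,da/(1+a)$. Integrating from $a=1$ gives $\int_0^qr\,d\log w=\log(1+a-a^2)+(1-a)(1-3a)/2$. Integration by parts yields \eqref{eq:dense}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}

\subsection*{Step 1: The maximizer}

A maximizer exists because $\Psi\to-\infty$ at infinity. We have
\[
\partial_i\Psi=\frac1{2(\delta+x_i)}\Big(-x_i+\sum_{j\in N_i}\frac{x_j}{\delta+x_i+x_j}\Big).
\]
If $x_i=0$ at a maximizer, then $\partial_i\Psi\le0$ forces $x_j=0$ for all $j\in N_i$. So \eqref{eq:fp} holds, and on each component $x$ is either zero or positive. In particular $x_i\le d_i$.

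Let $A$ be the adjacency matrix of a component, and let $M_{ij}=A_{ij}/(\delta+x_i+x_j)$. A positive solution satisfies $Mx=x$. By the Perron--Frobenius theorem, $\|M\|=1$, and hence $\|A\|>\delta$. Conversely, the Hessian of $\Psi$ at zero is $(A/\delta-I)/(2\delta)$. If $\|A\|>\delta$, then $\Psi$ increases along the Perron vector, so zero is not a maximizer. In all cases $\|M\|\le1$ at the maximizer.

Suppose that $x$ and $\tilde x$ are positive solutions, and that $\lambda=\max_ix_i/\tilde x_i>1$ is attained at $i$. Then
\[
x_i\le\sum_{j\in N_i}\frac{\lambda\tilde x_j}{\delta+\lambda\tilde x_i+\lambda\tilde x_j}<\tilde x_i,
\]
a contradiction. This proves uniqueness.

\subsection*{Step 2: Reduction to $\delta$ of order $\Delta$}

By the envelope theorem and \eqref{eq:fp},
\[
\partial_\delta\max\Psi=\frac12\sum_i\log(1+x_i/\delta)+\frac12\sum_{\{i,j\}\in E}M_{ij}.
\]
The last term is at most $p/4$. So $\max\Psi$ satisfies \eqref{eq:cont} with $\Delta$ in place of $\bar d$. Fix a small $\tau>0$. For $\delta\le\tau\Delta$, replacing $\delta$ by $\tau\Delta$ changes both $L_G$ and $\max\Psi$ by $O\{\tau\log(1/\tau)p\Delta\}$. For $\delta\ge\Delta/\tau$, the maximizer is zero, and \eqref{eq:crude} gives $|L_G-\Psi(0)|\le C\tau p\Delta$.

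It therefore suffices to treat $\tau\Delta\le\delta\le\Delta/\tau$. Fix also a small $\varepsilon>0$. The terms $O(\cdot)$ and $o(\cdot)$ below may depend on $\tau$ and $\varepsilon$.

Put $t_j=\delta+d_j$. For positive weights $v_{ij}$ on the edges and $g\in(0,\infty)^p$, write $(vg)_j=\sum_{k\in N_j}v_{jk}g_k$ and define
\begin{align*}
\Phi(g,s)&=\sum_j\{(s+t_j)g_j-\log g_j-1\}-\sum_Ev_{ij}g_ig_j,\\
J(g,v)&=\frac12\sum_j\Big(\delta\log\frac1{g_j}-\frac1{g_j}\Big)+\frac12\sum_E\{1+\log(2\pi v_{ij})-v_{ij}(g_i+g_j-\delta g_ig_j)\}.
\end{align*}
Let $g_j=1/(\delta+x_j)$ with $x\ge0$. Maximizing over $v$ and applying Stirling's formula gives
\begin{equation}\label{eq:J}
\max_vJ(g,v)=\Psi(x)+p\log\{2^{\delta/2}\Gamma(\delta/2)\}+o(p\Delta).
\end{equation}
The maximum is attained at $v_{ij}=(\delta+x_i)(\delta+x_j)/(\delta+x_i+x_j)$.

\subsection*{Step 3: Upper bound}

Take $v_{ij}=\E_G\omega_{ij}^2$ and $g_j(s)=\E_GR_{jj}(s)$. Define the residual
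\[
r_j(s)=1/g_j-s-t_j+(vg)_j .
\]
We claim that $\sum_j|r_j(s)|=o(p\Delta)$, uniformly in $s\ge\varepsilon\Delta$.

Since $(R\Omega R)_{jj}\le R_{jj}-sR_{jj}^2\le\min\{1/s,\ R_{jj}^2\omega_{jj}\}$, Lemma~\ref{lem:bl} gives
\[
\Var R_{jj}\le1/(\alpha s^2),\qquad\Var(1/R_{jj})\le\E_G\omega_{jj}^2/\alpha=O(\Delta).
\]
For a random variable $Z\ge s$, we have $0\le\E Z-1/\E(1/Z)\le\Var(Z)/s$. Hence
\begin{equation}\label{eq:g}
1/g_j=\E_G(1/R_{jj})+O(1)=s+t_j-\E_G(\omega_j^TR'\omega_j)+O(1).
\end{equation}
Given $\Omega'$, the entries of $\omega_j$ on $N_j$ are centered normal with covariance $C_j=(\Sigma'_{N_j})^{-1}\preceq\Omega_{N_j}$. It follows that $v_{jk}=O(\Delta)$, $\E_G\omega_{jk}^4=O(\Delta^2)$ and $\E_G\|C_j\|_F^2=O(\Delta^3)$. The matrix $R'$ differs from the corresponding block of $R$ by a rank-one matrix of norm at most $1/s$.

By Cauchy--Schwarz, the diagonal terms of the quadratic form in \eqref{eq:g} satisfy
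\[
\sum_{k\in N_j}\E_G(\omega_{jk}^2R'_{kk})=(vg)_j+O(\Delta^{1/2}).
\]
The off-diagonal terms have mean $\E_G\sum_{k\ne l\in N_j}(C_j)_{kl}R'_{kl}$. Let $k_*=o(\Delta)$ be the largest number of common neighbors. Since $\|R\|_F^2\le p/s^2$,
\[
\sum_j\sum_{k\ne l\in N_j}(R'_{kl})^2\le2(k_*+1)p/s^2 .
\]
By Cauchy--Schwarz again, the absolute values of these means sum over $j$ to $O(p\Delta^{3/2}\sqrt{k_*+1}/s)=o(p\Delta)$. This proves the claim.

We have $\partial\Phi/\partial g_j=-r_j$ and $|g_j'(s)|\le s^{-2}$. The difference $\Phi\{g(s),s\}-\E_G\log|\Omega+sI|$ tends to zero as $s\to\infty$, and its derivative is $-\sum_jr_jg_j'$. So at $s=\varepsilon\Delta$ it is $o(p)$. At this value of $s$, therefore,
\begin{equation}\label{eq:ld}
\E_G\log|\Omega+sI|=\sum_j\log(1/g_j)+\sum_Ev_{ij}g_ig_j+o(p).
\end{equation}

Now $\log I_G=\mathcal H+\alpha\E_G\log|\Omega|-\frac12\sum_jt_j$, where $\mathcal H$ is the differential entropy of $\Omega$. Bounding each coordinate by a normal law gives
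\[
\mathcal H\le\frac12\sum_E\{1+\log(2\pi v_{ij})\}+O(p\log\Delta).
\]
Use $\alpha\log|\Omega|\le(\delta/2)\log|\Omega+sI|$, then \eqref{eq:ld}, then $t_j=1/g_j+(vg)_j-s-r_j$. The result is
\[
\log I_G\le J(g,v)+\varepsilon p\Delta/2+o(p\Delta).
\]
By \eqref{eq:g}, $1/g_j\ge s+\delta-O(1)\ge\delta$, so \eqref{eq:J} applies. Letting $\varepsilon\to0$ gives $L_G\le\max\Psi+o(p\Delta)$.

\subsection*{Step 4: Lower bound}

We use the following facts about a symmetric Gaussian matrix $Z=A_0+\sum_e\xi_eA_e$ of size $p$, with independent standard normal $\xi_e$. Let $Z_{\rm free}$ be its free model, in which the $\xi_e$ are replaced by free semicircular variables. Put $\sigma^2=\|\sum_eA_e^2\|$, $\varsigma^2=\|\operatorname{Cov}(Z)\|$ and $\tilde\varsigma^2=\sigma\varsigma$.
\begin{enumerate}[label=(F\arabic*)]
\item With probability at least $1-e^{-u^2}$, the spectrum of $Z$ lies within $C\{\tilde\varsigma(\log p)^{3/4}+\varsigma u\}$ of that of $Z_{\rm free}$ \citep[Theorem 2.1]{BBH}.
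\item For smooth compactly supported $f$, the expected normalized traces of $f(Z)$ and $f(Z_{\rm free})$ differ by at most $C_f\tilde\varsigma^4$ \citep[Section 2.2]{BBH}.
\item $\|Z_{\rm free}\|\le\|A_0\|+2\sigma$. Also, for every $P\succ0$, the spectrum of $Z_{\rm free}$ is bounded below by $\lambda_{\min}(A_0-P^{-1}-\sum_eA_ePA_e)$. This is the formula of \citet{Leh}, applied after a shift; see \citet[Section 2.1]{BBH}.
\item The matrix-valued expectation $P$ of $(Z_{\rm free}+s)^{-1}$ satisfies $P^{-1}=sI+A_0-\sum_eA_ePA_e$ \citep{HT}.
\end{enumerate}

Let $x$ maximize $\Psi$, let $g_j=1/(\delta+x_j)$, and let $v$ attain the maximum in \eqref{eq:J}. Then $v_{ij}g_ig_j=M_{ij}$, and \eqref{eq:fp} is equivalent to
\begin{equation}\label{eq:dys}
t_j=1/g_j+(vg)_j .
\end{equation}
Let $Z$ have diagonal entries $t_j$, independent $\mathcal N(0,v_{ij})$ entries on the edges, and zeros elsewhere. For $Z/\Delta$ we have $\sigma=O(1)$ and $\varsigma=O(\Delta^{-1/2})$. By \eqref{eq:dys} and (F3) with $P=\diag(g)$, we have $Z_{\rm free}\succeq0$. Since $\Delta/(\log p)^3\to\infty$, (F1) shows that the event $\mathcal A$ that the spectrum of $Z$ lies in $[-\varepsilon\Delta/2,\,O(\Delta)]$ has probability tending to one.

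For $s>0$, the matrix $P$ in (F4) is diagonal, by invariance under conjugation with diagonal sign matrices. Its entries $g^s_j>0$ solve $1/g_j^s=s+t_j-(vg^s)_j$. They are smaller than $g_j$ for large $s$. At the largest $s>0$ for which $g_j^s=g_j$ for some $j$, we would have $1/g_j^s\ge s+1/g_j$ by \eqref{eq:dys}, which is impossible. So $g^s\le g$ for all $s>0$.

The log determinant of $Z_{\rm free}+s$, taken with the unnormalized matrix trace, equals $\Phi(g^s,s)$. Indeed, both have derivative $\sum_jg^s_j$, and both are $p\log s+o(1)$ as $s\to\infty$. On the box $\prod_j(0,g_j]$, the Hessian of $\Phi(\cdot,0)$ is at least $\diag(g)^{-1}(I-M)\diag(g)^{-1}\succeq0$. Its gradient vanishes at $g$, by \eqref{eq:dys}. Hence
\[
\Phi(g^s,s)\ge\Phi(g^s,0)\ge\Phi(g,0)=\sum_j\log(1/g_j)+\sum_Ev_{ij}g_ig_j .
\]

Take $s=\varepsilon\Delta$. Restrict the integral defining $I_G$ to off-diagonal entries in $\mathcal A$ and to $\omega_{jj}\in[t_j+s,t_j+s+1]$. There $\Omega\succeq Z+sI\succ0$, so
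\[
I_G\ge e^{-\sum_j(t_j+s+1)/2}\prod_E(2\pi v_{ij})^{1/2}\;
\E\Big[\mathbf 1_{\mathcal A}\,|Z+sI|^\alpha\exp\Big\{\sum_E\frac{Z_{ij}^2}{2v_{ij}}\Big\}\Big].
\]
Apply Jensen's inequality conditionally on $\mathcal A$. By (F2) and $\Pb(\mathcal A)\to1$, the logarithm of the expectation is at least $\alpha\Phi(g,0)+|E|/2-o(p\Delta)$. Since $\Phi(g,0)=O(p\log\Delta)$, we may replace $\alpha$ by $\delta/2$. With \eqref{eq:dys}, this gives
\[
\log I_G\ge J(g,v)-\varepsilon p\Delta/2-o(p\Delta).
\]
Use \eqref{eq:J} and let $\varepsilon\to0$. \qed

\section{Proof of Proposition~\ref{prop:lap}}

Write $\Omega=\hat\Omega^{1/2}(I+X)\hat\Omega^{1/2}$. Then $X$ ranges over an $m$-dimensional space $\mathcal L$ of symmetric matrices, which we give the Frobenius inner product. For a function $f:\mathbb R\to[0,\infty]$, put
\[
\mathcal J(f)=(\beta/2\pi)^{m/2}\int_{\mathcal L}e^{-\beta\tr f(X)}\,dX .
\]
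The first-order condition at $\hat\Omega$ gives $I_G(\delta+n,I+S)/\hat I=\mathcal J(\phi)$, where $\phi(x)=x-\log(1+x)$ for $x>-1$ and $\phi=\infty$ otherwise.

Let $X$ be normal on $\mathcal L$ with covariance $I/\beta$. It is a projection of the corresponding normal vector on all symmetric matrices, so $\E\|X\|\le C\sqrt{p/\beta}$ by Jensen's inequality. Next, let $\Gamma$ be standard normal on the symmetric matrices that vanish at the non-edges. The covariance of $\hat\Omega^{1/2}X\hat\Omega^{1/2}$ is at most that of $\beta^{-1/2}\|\hat\Omega\|\Gamma$. Also $\E\|\Gamma\|\le C\sqrt{\Delta+\log p}$, by \citet[Theorem 1.1]{BvH}. Together these give $\E\|X\|\le C\epsilon$.

Put $\tau=2C\epsilon$, which is at most $1/2$ if $c$ is small. Then $\Pb(\|X\|\le\tau)\ge1/2$. If $f(x)\le x^2/\{2(1-\tau)\}$ for $|x|\le\tau$, restricting the integral to $\|X\|\le\tau$ gives
\begin{equation}\label{eq:low}
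\mathcal J(f)\ge\tfrac12(1-\tau)^{m/2}\ge\tfrac12e^{-\tau m}.
\end{equation}
This applies to $f=\phi$ and proves the lower bound.

For the upper bound, note that $\phi(x)\ge\psi(x):=\phi(|x|)$. The Legendre transform of $\psi$ is $\psi^*(y)=\phi(-|y|)$, which also satisfies the hypothesis of \eqref{eq:low}. Von Neumann's trace inequality gives $\tr(XY)\le\tr\psi(X)+\tr\psi^*(Y)$. The functional Blaschke--Santal\'o inequality states that even functions on $\mathbb R^m$ with $f_1(x)+f_2(y)\ge\langle x,y\rangle$ satisfy $\int e^{-f_1}\int e^{-f_2}\le(2\pi)^m$ \citep{Ball,AKMi}. In the variables $\sqrt\beta X$ and $\sqrt\beta Y$, it reads $\mathcal J(\psi)\mathcal J(\psi^*)\le1$. Hence $\mathcal J(\phi)\le\mathcal J(\psi)\le2e^{\tau m}$. \qed

\end{document}
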